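\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Fb}{\bar F}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{When to Mix: Exact Reactor Limits from Residence Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tracer test reveals how long fluid stays in a reactor, but not when fluid of different ages mixes. Zwietering's classical limits, segregated flow and maximum mixedness, bound the output for one reaction with a convex or concave rate and can fail otherwise. We determine the exact limits for \textit{arbitrary kinetics, feeds and residence time distributions} by a minimization over convex potentials. For S-shaped rate laws, the highest conversion is given by a scalar differential equation and is attained by pooling old fluid while keeping young fluid apart.
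\end{abstract}

\section{Introduction}

Fermenters, polymerization loops, combustors and disinfection basins have a common difficulty. Their output depends on an internal flow that is too complicated to observe. What can be observed cheaply is the \textit{residence time distribution}: inject a pulse of tracer and record when it leaves. For linear kinetics this determines the output. For nonlinear kinetics it does not, because it also matters whether young fluid meets old fluid early or late.

The standard response is due to Danckwerts (1958) and Zwietering (1959). One computes the output twice, with mixing as late as possible (\textit{segregated flow}) and as early as possible (\textit{maximum mixedness}). For a single reaction whose rate is convex or concave, the truth lies in between. Without that hypothesis it need not (Glasser, Hildebrandt and Godorr, 1994). The hypothesis excludes adiabatic exothermic reactions, cubic autocatalysis and substrate inhibition, as well as systems of several reactions. The question behind Zwietering's paper has therefore remained open in general: given the kinetics and the residence time distribution, \textit{exactly which outputs are possible}?

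We answer it by following a molecule backward from the outlet. As we trace more of its itinerary, we learn more about when and where it entered. Mixing hides this information, so a pattern of mixing is a schedule for revealing it, that is, a filtration. The tracer test fixes what is eventually revealed and leaves the timing free. Segregated flow reveals everything at once, and maximum mixedness reveals as little as possible.

Our main result, Theorem~\ref{thm:main}, says that the possible outputs form a compact convex set and gives its support function. Each function that is convex in composition and monotone along the reaction yields a bound, and the best such bound is the output of some reactor. When residence times are bounded, recycles and backmixing add nothing: reactors that mix at finitely many stations come arbitrarily close to every limit.

We then solve the problem explicitly in two regimes. Suppose first that there is one reaction with a convex-then-concave rate, which covers the three rate laws just mentioned. For every residence time distribution, the highest conversion is given by an extension of Zwietering's differential equation (Theorem~\ref{thm:S}). For a vessel with the residence times of a stirred tank there is a closed formula. It can be close to $39\%$ while both classical limits are close to zero (Example~\ref{ex:cubic}).

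Suppose next that the kinetics are arbitrary but the distribution is narrow. To leading order, the possible outputs fill the convex hull of an explicit curve, and the classical reactors are the two ends of that curve (Theorem~\ref{thm:narrow}). It follows that, for one reaction, convexity or concavity is also necessary for the classical bounds to hold for all distributions (Corollary~\ref{cor:converse}).

Section~\ref{sec:model} defines reactors, and Section~\ref{sec:tools} introduces potentials and staged reactors. Section~\ref{sec:main} gives the exact limits and the S-shaped solution. Section~\ref{sec:narrow} treats narrow distributions. Proofs are deferred to Appendix~\ref{app:proofs}.

\subsection{Related Work}

Residence time theory begins with Danckwerts (1953), and indexing fluid by the time remaining until exit is Zwietering's idea. Chauhan, Bell and Adler (1972) establish the classical bounds for convex and concave rates. Nauman (1981) and Rawlings and Ekerdt (2002, Chapter~8) survey the subject. Closest to our question are Jackson and Glasser (1986), who formulate a general model of mixing at a given residence time distribution, and Glasser, Hildebrandt and Godorr (1994), who show that the classical reactors do not bound performance in general. We know of no earlier characterization of the exact limits.\footnote{Treleaven and Tobgy (1971) extend maximum mixedness to separate feeds. Attainable region theory (see Feinberg and Hildebrandt, 1997) asks what reaction and mixing can produce when the residence time distribution is not prescribed.}

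Reactors with one segregated and one mixed environment were proposed as descriptive models by Ng and Rippin (1965) and Weinstein and Adler (1967). We show that, for S-shaped rates, a suitably chosen reactor of this kind is optimal among all reactors.

Several of our tools come from probability and economics. Our steady state equation is a backward stochastic differential equation (Pardoux and Peng, 1990). The link between convexity and a preference for early information is due to Kreps and Porteus (1978) and, in continuous time, Skiadas (1998). Our potentials are a dynamic version of the convex prices of Dworczak and Martini (2019). The tangent rule of Section~\ref{sec:S} is, at each instant, the upper censorship rule of static persuasion (Kolotilin, Mylovanov and Zapechelnyuk, 2022). Our compactness lemma is in the spirit of Meyer and Zheng (1984).

\section{Model}\label{sec:model}

As usual in residence time theory, the fluid has constant density and all species are transported alike. Draw a molecule at random from the outflow. Let $T$ be its residence time and $\xi$ the composition of the feed through which it entered. Tracer tests at the inlets measure the law $\eta$ of $(T,\xi)$. A single premixed feed corresponds to constant $\xi$. Write $\Fb(\lambda)=\Pp(T>\lambda)$.

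\begin{assumption}\label{ass:main}
Compositions lie in a compact convex set $K\subset\R^d$. The rate $r\colon K\to\R^d$ is $L$-Lipschitz, and the batch equation $\dot c=r(c)$ has a flow $\Phi_t\colon K\to K$, $t\ge0$. Moreover, $\xi\in K$, $T>0$ and $\E[T]<\infty$.
\end{assumption}

This assumption is in force throughout, and $\|r\|=\max_K|r|$. The variable $\lambda$ counts time \textit{backward} from the exit. Think of $\G_\lambda$ as the last $\lambda$ units of the molecule's itinerary, and of $C_\lambda$ as the composition around it $\lambda$ units before it leaves.

\begin{definition}
A \textit{reactor} is a probability space with a right-continuous complete filtration $(\G_\lambda)_{\lambda\ge0}$, a stopping time $T$ and a $\G_T$-measurable $\xi$, such that $(T,\xi)$ has law $\eta$. A \textit{steady state} is an adapted c\`adl\`ag $K$-valued process $C$ with
\begin{equation}\label{eq:ss}
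C_\lambda=\E\Big[\xi+\int_{\lambda\wedge T}^{T}r(C_s)\dd s\;\Big|\;\G_\lambda\Big],\qquad\lambda\ge0.
\end{equation}
Its \textit{output} is $\E[C_0]$. The set of outputs of all steady states of all reactors is $\A$.
\end{definition}

Equation \eqref{eq:ss} is a material balance. The composition at a point is the average, over the histories leading there, of the feed plus what has reacted along the way. Appendix~\ref{app:networks} derives it for networks with arbitrary bypasses and recycles. A reactor may have several steady states, and we count all of them, without asking whether they are dynamically stable.

Since $\E[T]<\infty$, \eqref{eq:ss} holds if and only if $C_\lambda=\xi$ on $\{T\le\lambda\}$ and
\[
M_\lambda=C_\lambda+\int_0^{\lambda\wedge T}r(C_s)\dd s
\]
is a martingale. If these two properties hold for $\lambda\le H$, we call $C$ a \textit{steady state up to $H$}.

\paragraph{The classical reactors.} In segregated flow, $(T,\xi)$ is $\G_0$-measurable and the output is $\E[\Phi_T(\xi)]$. In maximum mixedness, the filtration is the smallest one allowed, so $C_\lambda$ is deterministic on $\{T>\lambda\}$. If $\xi=0$, then $m(\lambda)=\E[C_\lambda;T>\lambda]$ solves Zwietering's equation
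\begin{equation}\label{eq:zw}
-m'=\Fb\; r(m/\Fb).
\end{equation}

\section{Potentials and Staged Reactors}\label{sec:tools}

Fix $w\in\R^d$. We maximize $w\cdot z$ over $z\in\A$. Lower limits follow on replacing $w$ by $-w$.

\subsection{Bounds from Convex Potentials}

\begin{definition}\label{def:pot}
A \textit{potential} is a bounded function $V\colon[0,\infty)\times K\to\R$ such that
\begin{enumerate}
\item[(i)] $V(\lambda,\cdot)$ is convex and Lipschitz, with a constant independent of $\lambda$;
\item[(ii)] $V(0,c)\ge w\cdot c$; and
\item[(iii)] $V(\lambda+t,c)\ge V(\lambda,\Phi_t(c))$ for all $\lambda,t\ge0$.
\end{enumerate}
\end{definition}

A potential values a unit of fluid with composition $c$ that will leave in $\lambda$ units of time. By (i), mixing creates no value. By (iii), neither does reaction. The product therefore cannot be worth more than the feed.

\begin{proposition}\label{prop:weak}
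For every potential $V$ and every $z\in\A$, we have $w\cdot z\le\E[V(T,\xi)]$.
\end{proposition}

\begin{example}[Separate feeds]
Two species are each consumed at rate $kc_1c_2$, with $K=\{c\ge0:c_1+c_2\le1\}$. The feed is $(1,0)$ or $(0,1)$ with equal probability, independently of $T$. Put $s=c_1+c_2$ and $w=(-1,-1)$. Since $\dot s\ge-ks^2/2$, the function $V=-s/(1+ks\lambda/2)$ is a potential. At least the fraction $\E[1/(1+kT/2)]$ therefore leaves unreacted. The bound is attained by combining the feeds on entry and never mixing again.
\end{example}

\subsection{Mixing at Finitely Many Stations}

Fix a horizon $H$, a spacing $h=H/n$ and stations $\lambda_k=kh$. Fresh fluid reacts unmixed until it reaches its first station. Let $\varphi_k$ be the law of $\Phi_{T-\lambda_k}(\xi)$ restricted to the event $\{\lambda_k<T\le\lambda_{k+1}\}$. For measures on $K$, write $\rho\preceq\nu$ if $\int f\dd\rho\le\int f\dd\nu$ for every continuous convex $f$.

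\begin{definition}
A \textit{staged reactor} is a list of measures $\rho_0,\dots,\rho_n$ on $K$, where $\rho_k$ has mass $\Fb(\lambda_k)$ and
\[
\rho_k\preceq(\Phi_h)_\#\rho_{k+1}+\varphi_k,\qquad 0\le k<n.
\]
Let $v(h,H)$ be the maximum of $\int w\cdot c\dd\rho_0$ over staged reactors.

A \textit{staged potential} is a list of continuous convex functions $V_0,\dots,V_n$ on $K$ with $V_0(c)\ge w\cdot c$, $V_{k+1}\ge V_k\circ\Phi_h$ and $V_n$ constant. Its cost is
\[
J=\sum_{k<n}\int V_k\dd\varphi_k+\Fb(H)V_n.
\]
\end{definition}

Here $\rho_k$ describes the fluid leaving station $k$. Fluid with $T>H$ may be given any composition at $H$. This freedom is needed because a vanishing amount of very old fluid can ignite an autocatalytic reaction.

\begin{proposition}\label{prop:staged}
Every staged reactor is realized by a steady state up to $H$ with $\E[C_0]=\int c\dd\rho_0$. Moreover, $v(h,H)$ is the infimum of $J$ over staged potentials in which each $V_k$ is $|w|e^{L\lambda_k}$-Lipschitz.
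\end{proposition}

The next lemma removes the horizon.

\begin{lemma}\label{lem:compact}
If $C^j$ is a steady state up to $H_j$, $H_j\to\infty$, and $\E[C^j_0]\to z$, then $z\in\A$.
\end{lemma}

\section{Main Results}\label{sec:main}

\subsection{The Exact Limits}

\begin{theorem}\label{thm:main}
The set $\A$ is nonempty, compact and convex, and for every $w\in\R^d$,
\[
\max_{z\in\A}w\cdot z=\inf_{V\text{ a potential}}\E[V(T,\xi)].
\]
If $T\le H$ almost surely, a staged reactor with spacing $h$ comes within $\kappa|w|\sqrt h$ of the maximum, where $\kappa$ depends only on $K$, $r$ and $H$.
\end{theorem}

The class of potentials depends on the kinetics and not on the vessel. The tracer data enter only through the expectation. In general the formula is a convex program and not a closed expression, and the last sentence of the theorem bounds the error of discretizing it in time.

\paragraph{Proof sketch.} Proposition~\ref{prop:weak} gives one inequality. For the other, take optimal staged reactors and nearly optimal staged potentials, whose values agree by Proposition~\ref{prop:staged}. The Lipschitz bound on the potentials does not depend on $h$, so they have a limit as $h\to0$, and it is convex at every $\lambda$. As $H\to\infty$, Lemma~\ref{lem:compact} turns the staged reactors into a steady state with the prescribed residence times.

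\subsection{S-Shaped Rate Laws}\label{sec:S}

Now let the composition be the conversion $x$ of a single reaction, and let $w=1$.

\begin{assumption}\label{ass:S}
$K=[0,1]$, $\xi=0$, and $r$ is continuously differentiable, with $r>0$ on $[0,1)$ and $r(1)=0$. For some $b\in(0,1)$, $r'$ is strictly increasing on $[0,b]$ and strictly decreasing on $[b,1]$.
\end{assumption}

Examples are the adiabatic rate $(1-x)e^{\beta x}$ and the inhibited rate $(1-x)/(1+\beta(1-x))^2$, both for $\beta>2$, and the autocatalytic rate $(x+\varepsilon)^2(1-x)$ for $0<\varepsilon<1/2$.

Write $X(t)=\Phi_t(0)$ and $X(\infty)=1$. For $y\in[b,1]$, let $\ell_y$ be the tangent to $r$ at $y$, and set
\[
g_y=(r-\ell_y)^+,\qquad a(y)=\min\{x\in[0,1]:g_y(x)=0\}.
\]
Thus $a(y)$ is where the tangent meets the convex part of the graph, or $0$ if it does not. Define
\begin{equation}\label{eq:B}
B(\lambda,m,y)=r'(y)\,m+\big(r(y)-yr'(y)\big)\Fb(\lambda)+\E\big[g_y(X(T-\lambda));T>\lambda\big].
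\end{equation}
Let $B_H$ be the same expression with $T$ replaced by $\infty$ on $\{T>H\}$. Let $m_H$ be the solution on $[0,H]$ of
\begin{equation}\label{eq:ode}
-m'(\lambda)=\min_{b\le y\le1}B_H(\lambda,m(\lambda),y),\qquad m(H)=\Fb(H).
\end{equation}
It exists and is unique because the right side is Lipschitz in $m$. For a concave rate we would have $b=0$ and $g_y=0$, and \eqref{eq:ode} would reduce to \eqref{eq:zw}.

\begin{definition}
Write $T=Q(U)$, where $U$ is uniform on $(0,1)$ and $Q(v)=\inf\{\lambda:\Fb(\lambda)\le v\}$. A \textit{pooling reactor} has the filtration generated by $U\vee u(\lambda)$, where $u\le\Fb$ is nonnegative, nonincreasing and right-continuous.
\end{definition}

In a pooling reactor, among the fluid that will leave in $\lambda$ units of time, the oldest mass $u(\lambda)$ is perfectly mixed and the rest has never been mixed.

\begin{theorem}\label{thm:S}
Under Assumption~\ref{ass:S}, the highest conversion over all reactors is attained by a pooling reactor and equals $\lim_{H\to\infty}m_H(0)$. If $T\le H$ almost surely, it equals $m_H(0)$.
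\end{theorem}

The construction follows a myopic rule: \textit{when the pool has conversion $y$, admit fluid as soon as its conversion reaches $a(y)$}. Admitting a parcel at $x$ changes the total rate by $\ell_y(x)-r(x)$ per unit mass, so the rule admits a parcel as soon as doing so raises the current rate. Mixing is irreversible, but the theorem shows that foresight gains nothing. The theorem concerns the highest conversion only. For the lowest, we have the formula of Theorem~\ref{thm:main} and no explicit solution.

\begin{corollary}[Stirred tank]\label{cor:tank}
Under Assumption~\ref{ass:S}, let $T$ be exponential with mean $\tau$. There is $y\in(b,1)$ with $y-a(y)=\tau r(y)$. For any such $y$, with $t_*=X^{-1}(a(y))$, the highest conversion is
\[
\int_0^{t_*}X(t)\,\frac{e^{-t/\tau}}{\tau}\dd t+y\,e^{-t_*/\tau}.
\]
It is attained by keeping fluid segregated until age $t_*$ and then passing it to an ideal stirred tank.
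\end{corollary}

\subsection{How Far the Classical Limits Can Miss}

\begin{example}\label{ex:cubic}
Let $r(x)=(x+\varepsilon)^2(1-x)$. There are mean residence times $\tau_\varepsilon\to4$ such that, for exponential $T$ and as $\varepsilon\to0$, the segregated conversion and every maximum mixedness conversion tend to $0$, while the highest conversion tends to $\frac12e^{-1/4}\approx0.389$.
\end{example}

Segregated flow fails because no parcel has time to ignite on its own. The ideal tank fails because it is just too small to stay ignited. A short segregated stage moves the feed slightly along the reaction before it enters the tank, and this is enough to keep the tank alight. An inert tracer test cannot tell these three reactors apart.

\section{Nearly Plug Flow}\label{sec:narrow}

We return to any number of reactions, with one feed $\xi=c_0$ and with $r$ twice continuously differentiable near $K$. Let $\tau=\E[T]$ and $c(t)=\Phi_t(c_0)$, and define
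\[
\gamma(s)=D\Phi_{\tau-s}(c(s))\,c''(s),\qquad0\le s\le\tau.
\]
Every reactor has a \textit{variance clock} $\Sigma(\lambda)=\operatorname{Var}(\E[T\mid\G_\lambda])$, with $\Sigma(0-)=0$. The total mass of $\dd\Sigma$ is $\operatorname{Var}(T)$, whatever the mixing. To leading order, all that matters is when this mass is spent.

\begin{proposition}\label{prop:clock}
Suppose $T\le H$. There is $\kappa$, depending only on $K$, $r$ and $H$, such that every steady state satisfies
\[
\Big|\E[C_0]-c(\tau)-\frac12\int_{[0,H]}\gamma\big((\tau-\lambda)^+\big)\dd\Sigma(\lambda)\Big|\le\kappa\,\E|T-\tau|^3.
\]
\end{proposition}

\begin{theorem}\label{thm:narrow}
Let $T_j\le H$ have mean $\tau$, variance $\sigma_j^2>0$ and $\E|T_j-\tau|^3=o(\sigma_j^2)$. Let $\A_j$ be the corresponding sets of outputs. In Hausdorff distance,
\[
\frac{2}{\sigma_j^2}\big(\A_j-c(\tau)\big)\longrightarrow\operatorname{conv}\gamma([0,\tau]).
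\]
Under this rescaling, the segregated output tends to $\gamma(\tau)$ and the maximum mixedness output tends to $\gamma(0)$.
\end{theorem}

The point $\gamma(s)$ is produced by mixing once, at mean age $s$. For a single reaction, $\gamma(s)=r(X(\tau))\,r'(X(s))$, so it is best to mix where $r'$ is largest. This gives a converse to the classical theorem.

\begin{corollary}\label{cor:converse}
Let $K=[0,1]$, $\xi=0$ and $r\in C^2$, with $r>0$ on $[0,1)$ and $r(1)=0$. The conversion of every reactor lies between the two classical values, for every bounded residence time distribution, if and only if $r$ is convex or concave.
\end{corollary}

With two reactions, convex rate laws are not enough.

\begin{example}
Take $\dot c_1=-c_1^2$ and $\dot c_2=c_1^2-c_2^2$, with $c_0=(1,0)$. Let $\tau$ be the time at which $c_2$ peaks in a batch. Differentiation gives $\gamma'(s)=D\Phi_{\tau-s}\,D^2r(\dot c,\dot c)$. Its second coordinate is $-2\,\partial c_2(\tau)/\partial c_1(0)<0$ at $s=0$ and $2\dot c_1(\tau)^2>0$ at $s=\tau$. So the second coordinate of $\gamma$ has its minimum in the interior. For narrow distributions, some reactor yields less of the intermediate than both classical reactors do.
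\end{example}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Chauhan, S.~P., J.~P. Bell and R.~J. Adler (1972). On optimum mixing in continuous homogeneous reactors. \textit{Chem. Eng. Sci.} 27.

Danckwerts, P.~V. (1953). Continuous flow systems: distribution of residence times. \textit{Chem. Eng. Sci.} 2.

Danckwerts, P.~V. (1958). The effect of incomplete mixing on homogeneous reactions. \textit{Chem. Eng. Sci.} 8.

Dworczak, P. and G. Martini (2019). The simple economics of optimal persuasion. \textit{J. Polit. Econ.} 127.

Feinberg, M. and D. Hildebrandt (1997). Optimal reactor design from a geometric viewpoint, I. \textit{Chem. Eng. Sci.} 52.

Glasser, D., D. Hildebrandt and S. Godorr (1994). The attainable region for segregated, maximum mixed, and other reactor models. \textit{Ind. Eng. Chem. Res.} 33.

Jackson, R. and D. Glasser (1986). A general mixing model for steady flow chemical reactors. \textit{Chem. Eng. Commun.} 42.

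Kolotilin, A., T. Mylovanov and A. Zapechelnyuk (2022). Censorship as optimal persuasion. \textit{Theor. Econ.} 17.

Kreps, D. and E. Porteus (1978). Temporal resolution of uncertainty and dynamic choice theory. \textit{Econometrica} 46.

Meyer, P.-A. and W.~A. Zheng (1984). Tightness criteria for laws of semimartingales. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 20.

Nauman, E.~B. (1981). Residence time distributions and micromixing. \textit{Chem. Eng. Commun.} 8.

Ng, D.~Y.~C. and D.~W.~T. Rippin (1965). The effect of incomplete mixing on conversion in homogeneous reactions. \textit{Third European Symposium on Chemical Reaction Engineering}.

Pardoux, E. and S. Peng (1990). Adapted solution of a backward stochastic differential equation. \textit{Systems Control Lett.} 14.

Rawlings, J.~B. and J.~G. Ekerdt (2002). \textit{Chemical Reactor Analysis and Design Fundamentals}. Nob Hill.

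Sion, M. (1958). On general minimax theorems. \textit{Pacific J. Math.} 8.

Skiadas, C. (1998). Recursive utility and preferences for information. \textit{Econ. Theory} 12.

Strassen, V. (1965). The existence of probability measures with given marginals. \textit{Ann. Math. Statist.} 36.

Treleaven, C.~R. and A.~H. Tobgy (1971). Conversion in reactors having separate reactant feed streams: the state of maximum mixedness. \textit{Chem. Eng. Sci.} 26.

Weinstein, H. and R.~J. Adler (1967). Micromixing effects in continuous chemical reactors. \textit{Chem. Eng. Sci.} 22.

Zwietering, Th.~N. (1959). The degree of mixing in continuous flow systems. \textit{Chem. Eng. Sci.} 11.
\par\endgroup

\appendix

\section{Networks as Reactors}\label{app:networks}

Consider finitely many ideal stirred tanks with volumes $v_i$, each reachable from an inlet, and with total throughput one. Let $q_{ji}$ be the flow into tank $i$ from a tank or inlet $j$. Inflow equals outflow at each tank. Steady compositions satisfy
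\begin{equation}\label{eq:tanks}
\sum_jq_{ji}(c_j-c_i)+v_i\,r(c_i)=0.
\end{equation}
Let the Markov chain $Y$ start in tank $i$ with probability equal to the flow from $i$ to the outlet. Let it jump from $i$ to $j$ at rate $q_{ji}/v_i$, and stop at the time $T$ when it reaches an inlet, whose composition is $\xi$.

A path of $Y$ has the same density as the reversed path of a tracer molecule. Both densities are the product of the flows used and of one factor $v_i^{-1}e^{-t\sum_jq_{ji}/v_i}$ for each stay of length $t$ in a tank $i$. So $(T,\xi)$ has the measured law. By \eqref{eq:tanks} and Dynkin's formula, $C_\lambda=c_{Y_\lambda}$ satisfies \eqref{eq:ss}, and $\E[C_0]$ is the outlet composition.

The same argument applies whenever the steady balance reads $\mathcal Lc+r(c)=0$, with $\mathcal L$ the generator of the backward path. In a plug flow tube this path moves upstream deterministically. For a velocity field $\mathbf u$ and diffusivity $D$, the generator is $D\Delta-\mathbf u\cdot\nabla$.

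\section{Proofs}\label{app:proofs}

Throughout, $\kappa$ denotes a constant that may change from line to line and depends only on $K$, $r$ and the horizon.

\subsection{Proof of Proposition \ref{prop:weak}}

\begin{claim}\label{cl:osc}
Every steady state up to $H$ satisfies
\[
\sum_{k<n}\E\int_{\lambda_k}^{\lambda_{k+1}}\big(|C_s-C_{\lambda_k}|+|C_s-C_{\lambda_{k+1}}|\big)\dd s\le\kappa\sqrt h.
\]
\end{claim}

Each of the two differences has mean at most $\|M_{\lambda_{k+1}}-M_{\lambda_k}\|_2+\|r\|h$. By orthogonality of martingale increments and Cauchy--Schwarz, the sum is at most $2\sqrt{Hh}\,\|M_H-M_0\|_2+2\|r\|Hh$. Finally, $M$ is bounded on $[0,H]$ by a constant $\kappa$.

\begin{claim}\label{cl:weak}
If the functions in a staged potential are $\Lambda$-Lipschitz, every steady state satisfies $w\cdot\E[C_0]\le J+\kappa\Lambda\sqrt h$.
\end{claim}

On $\{T>\lambda_k\}$, put $S=\lambda_{k+1}\wedge T$ and $Z_k=\Phi_{S-\lambda_k}(C_{\lambda_{k+1}})$. Then
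\begin{align*}
C_{\lambda_k}&=\E\Big[C_{\lambda_{k+1}}+\int_{\lambda_k}^Sr(C_s)\dd s\;\Big|\;\G_{\lambda_k}\Big],\\
Z_k&=C_{\lambda_{k+1}}+\int_{\lambda_k}^Sr\big(\Phi_{S-s}(C_{\lambda_{k+1}})\big)\dd s.
\end{align*}
By Claim~\ref{cl:osc}, the numbers $e_k=\E\big[|C_{\lambda_k}-\E[Z_k\mid\G_{\lambda_k}]|;T>\lambda_k\big]$ sum to at most $\kappa\sqrt h$. Jensen's inequality gives
\begin{align*}
\E[V_k(C_{\lambda_k});T>\lambda_k]&\le\E[V_k(Z_k);T>\lambda_k]+\Lambda e_k\\
&\le\E[V_{k+1}(C_{\lambda_{k+1}});T>\lambda_{k+1}]+\int V_k\dd\varphi_k+\Lambda e_k.
\end{align*}
Summing over $k$ proves the claim.

Now let $V$ be a potential. It is Borel, being continuous in $c$ and, by (i) and (iii), nondecreasing in $\lambda$ after adding a linear function. Take $V_k=V(\lambda_k,\cdot)$ for $k<n$ and $V_n=\sup V$. By (iii), $J\le\E[V(T,\xi);T\le H]+\Fb(H)\sup V$. Apply Claim~\ref{cl:weak}, let $h\to0$, and then let $H\to\infty$. \qed

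\subsection{Proof of Proposition \ref{prop:staged}}

\begin{claim}
Every staged reactor is realized by a steady state up to $H$.
\end{claim}

Strassen's (1965) theorem states that if $\rho\preceq\nu$, then some Markov kernel carries $\rho$ to $\nu$ and has barycenter $c$ at $\rho$-almost every $c$. Choose such a kernel at each station, and draw $Z_0$ from $\rho_0$.

Suppose the molecule has $T>\lambda_k$ and has been assigned $Z_k$, with sub-probability law $\rho_k$. Draw $Z_k'$ from the kernel at $Z_k$. Its law is the sum of the image of $\rho_{k+1}$ under $\Phi_h$ and the image of $\eta$, restricted to $\{\lambda_k<T\le\lambda_{k+1}\}$, under $(t,x)\mapsto\Phi_{t-\lambda_k}(x)$. By disintegration, draw a preimage of $Z_k'$. There are two cases.
\begin{itemize}
\item The preimage is a point $Z_{k+1}$. Set $C_\lambda=\Phi_{\lambda_{k+1}-\lambda}(Z_{k+1})$ on $[\lambda_k,\lambda_{k+1})$ and continue.
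\item The preimage is a pair $(T,\xi)$. Set $C_\lambda=\Phi_{(T-\lambda)^+}(\xi)$ for all $\lambda\ge\lambda_k$.
\end{itemize}
The filtration reveals both draws at $\lambda_k$. If the molecule reaches $H$, set $C_H=Z_n$, and draw and reveal $(T,\xi)$ from $\eta$ conditioned on $T>H$.

Then $(T,\xi)$ has law $\eta$. The process $M$ is constant between stations, and its jump $Z_k'-Z_k$ at a station has conditional mean zero. Also $\E[C_0]=\E[Z_0]$.

\begin{claim}
The value $v(h,H)$ is the infimum of $J$ over staged potentials, and the Lipschitz restriction does not change this infimum.
\end{claim}

Let $\rho$ range over lists of measures with the prescribed masses, a weakly compact convex set. Let $V_0,\dots,V_{n-1}$ range over continuous convex functions, and put
\[
\mathcal L(\rho,V)=\int w\cdot c\dd\rho_0+\sum_{k<n}\Big(\int V_k\circ\Phi_h\dd\rho_{k+1}+\int V_k\dd\varphi_k-\int V_k\dd\rho_k\Big).
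\]
The infimum over $V$ is $\int w\cdot c\dd\rho_0$ for a staged reactor and $-\infty$ otherwise. Since $\mathcal L$ is affine and continuous in each argument, Sion's (1958) minimax theorem gives $v(h,H)=\inf_V\max_\rho\mathcal L$.

Adding a constant to any $V_k$ leaves $\mathcal L$ unchanged. We may therefore arrange, successively, that $\max_c(w\cdot c-V_0(c))=0$ and $\max(V_{k-1}\circ\Phi_h-V_k)=0$ for $1\le k<n$. With $V_n=\max V_{n-1}\circ\Phi_h$, this is a staged potential and $\max_\rho\mathcal L=J$. Conversely, $\max_\rho\mathcal L\le J$ for every staged potential.

Finally, replace each $V_k$ by
\[
\tilde V_k(c)=\min_{c'\in K}\big\{V_k(c')+|w|e^{L\lambda_k}|c-c'|\big\}.
\]
This function is convex and is the largest $|w|e^{L\lambda_k}$-Lipschitz minorant of $V_k$. Hence $\tilde V_0(c)\ge w\cdot c$. Also $\tilde V_k\circ\Phi_h$ is an $|w|e^{L\lambda_{k+1}}$-Lipschitz minorant of $V_{k+1}$, so it is at most $\tilde V_{k+1}$. The cost does not increase. \qed

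\subsection{Proof of Lemma \ref{lem:compact}}

Let $\mathbb D$ be the nonnegative dyadic rationals, and hold $C^j$ constant after $H_j$. The laws of $(T,\xi,(C^j_q)_{q\in\mathbb D})$ are tight. Pass to a weak limit $(T,\xi,(\bar C_q)_{q\in\mathbb D})$. Then $(T,\xi)$ has law $\eta$ and $\E[\bar C_0]=z$. The identity $\E[|C_q-\xi|(q-T)^+]=0$ passes to the limit, so $\bar C_q=\xi$ on $\{T<q\}$.

Let $\mathcal F_q$ be generated by $T\wedge q$ and the $\bar C_p$ with $p\le q$. For $\delta=2^{-i}$ dividing $q$, put
\[
I^\delta_q=\sum_{k\delta<q}r(\bar C_{k\delta})\big((k+1)\delta\wedge T-k\delta\wedge T\big).
\]
This is a bounded continuous function of finitely many generators of $\mathcal F_q$. For $C^j$ with $H_j\ge q$, the same sum is within $\kappa\sqrt\delta$ of $\int_0^{q\wedge T}r(C^j_s)\dd s$ in $L^1$, by Claim~\ref{cl:osc}. Passing to the limit in $j$ gives
\[
\E|I_q^\delta-I_q^{\delta'}|\le\kappa(\sqrt\delta+\sqrt{\delta'}),\qquad
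\big|\E\big[\psi\,(\bar C_q+I^\delta_q-\bar C_p-I^\delta_p)\big]\big|\le\kappa\sqrt\delta.
\]
Here $p<q$ are multiples of $\delta$, and $\psi$ is any continuous function of finitely many generators of $\mathcal F_p$ with $|\psi|\le1$. Hence $I_q^\delta$ converges in $L^1$ to some $I_q$, which is $\|r\|$-Lipschitz in $q$, and $\bar C+I$ is an $(\mathcal F_q)$-martingale on $\mathbb D$.

By martingale regularization, $\bar C$ almost surely has one-sided limits everywhere. The right limits form a c\`adl\`ag process $C$, and $C+I$ is a martingale for the completion of $\G_\lambda=\bigcap_{q>\lambda}\mathcal F_q$. For this filtration $T$ is a stopping time and $C_\lambda=\xi$ for $\lambda\ge T$, so $\xi$ is $\G_T$-measurable. Along almost every path, $\bar C_{\delta\lfloor s/\delta\rfloor}\to C_s$ for all but countably many $s$. Therefore $I_q=\int_0^{q\wedge T}r(C_s)\dd s$, and $C$ is a steady state. Its output is $\lim_{q\downarrow0}\E[\bar C_q+I_q]=z$. \qed

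\subsection{Proof of Theorem \ref{thm:main}}

The set $\A\subset K$ contains the segregated output and is closed by Lemma~\ref{lem:compact}. It is convex because a $\G_0$-measurable coin can select between two reactors. Put
\[
v^*=\max_{z\in\A}w\cdot z,\qquad v_H=\liminf_{n\to\infty}v(H/n,H).
\]
Proposition~\ref{prop:staged} and Lemma~\ref{lem:compact} give $\limsup_{H\to\infty}v_H\le v^*$. In view of Proposition~\ref{prop:weak}, the formula follows from the next claim.

\begin{claim}
For every $H$, the infimum of $\E[V(T,\xi)]$ over potentials is at most $v_H$.
\end{claim}

Take staged potentials as in Proposition~\ref{prop:staged}, with $h\to0$ and costs tending to $v_H$. Set $\Lambda=|w|e^{LH}$. Define $V^h(0,\cdot)=V_0$, $V^h(\lambda,\cdot)=V_n$ for $\lambda>H$, and
\[
V^h(\lambda,c)=V_k(\Phi_{\lambda-\lambda_k}(c))\qquad\text{for }\lambda_k<\lambda\le\lambda_{k+1}.
\]
Then $J=\E[V^h(T,\xi)]$. The function $V^h$ satisfies (ii) and (iii) of Definition~\ref{def:pot} and is bounded below by $\min_Kw\cdot c$. At each $\lambda$ it is $\Lambda$-Lipschitz and within $\Lambda\|r\|h$ of a convex function. By (iii), both $V^h(\lambda,c)+\Lambda\|r\|\lambda$ and $\min_cV^h(\lambda,c)$ are nondecreasing in $\lambda$.

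Apply Helly's selection theorem at a countable dense set of $c$. With the Lipschitz bound, this gives a subsequence converging pointwise to a function $V$ with values in $(-\infty,\infty]$. At each $\lambda$, the limit is either identically $+\infty$ or convex and $\Lambda$-Lipschitz. It satisfies (ii) and (iii), and $\E[V(T,\xi)]\le v_H$ by Fatou's lemma. Since $\min_cV(\lambda,c)$ is nondecreasing, $V(\lambda,\cdot)$ is finite whenever $\Pp(T\ge\lambda)>0$.

If $\Fb(H)>0$, then $V$ is a finite constant beyond $H$, so it is bounded and is a potential. Otherwise let $\bar T\le H$ be the essential supremum of $T$, and fix $\lambda'<\bar T$. On $(\lambda',\bar T]$, replace $V$ by $V(\lambda',c)+\Lambda\|r\|(\lambda-\lambda')$. Beyond $\bar T$, replace it by the maximum of this expression at $\bar T$. The result is a potential, and its cost exceeds that of $V$ by at most $2\Lambda\|r\|(\bar T-\lambda')$. Letting $\lambda'\uparrow\bar T$ proves the claim.

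Finally, if $T\le H$, staged reactors give steady states, so $v(h,H)\le v^*$. Claim~\ref{cl:weak} and Proposition~\ref{prop:staged} give $v^*\le v(h,H)+\kappa|w|\sqrt h$. \qed

\subsection{Proof of Theorem \ref{thm:S}}

We first record the geometry. For $y\in[b,1]$, concavity gives $r\le\ell_y$ on $[b,1]$, and $r-\ell_y$ is strictly convex on $[0,b]$. Hence $g_y$, extended by zero to $[0,\infty)$, is convex and nonincreasing, and it vanishes exactly on $[a(y),\infty)$. The function
\[
r_y=\ell_y+g_y
\]
is convex and $L$-Lipschitz on $[0,\infty)$. It is at least $r$ on $[0,1]$ and equals $r$ on $(0,a(y)]$.

For $x\le b$, the value $\ell_y(x)$ increases with $y$, so $a$ is nonincreasing. For $y>b$, the function $r-\ell_y$ is positive on $[0,a(y))$ and negative on $(a(y),b]$. For $y=b$, it is positive on $[0,b)$. It follows that $a$ is continuous and $a(b)=b$.

Let $v^*$ be the highest conversion. Write $T^H=T$ on $\{T\le H\}$ and $T^H=\infty$ otherwise.

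\begin{claim}\label{cl:upper}
For every $H$, $v^*\le m_H(0)$.
\end{claim}

Let $y(\lambda)$ be the smallest minimizer in \eqref{eq:ode} along $m_H$, which is a measurable function. For $\lambda\le H$, let $V(\lambda,x)$ be the value at $s=0$ of the solution of
\begin{equation}\label{eq:boost}
-\frac{\dd Y}{\dd s}=r_{y(s)}(Y),\qquad Y_\lambda=x.
\end{equation}
For $\lambda>H$, put $V(\lambda,x)=V(H,1)$. Over an interval shorter than $1/L$, the Euler map $x\mapsto x+\int r_{y(s)}(x)\dd s$ is convex and nondecreasing. So are compositions of such maps, and hence so is their limit $V(\lambda,\cdot)$. Since $r_y\ge r$, scalar comparison gives condition (iii). Thus $V$ is a potential.

Let $Y$ solve \eqref{eq:boost}, starting from $Y_T=0$ if $T\le H$ and from $Y_H=1$ otherwise. Put $N(\lambda)=\E[Y_\lambda;T>\lambda]$. Then $N(H)=\Fb(H)$ and $N(0)=\E[V(T,0)]\ge v^*$. By comparison, $Y_\lambda\ge X(T^H-\lambda)$. As $g_y$ is nonincreasing, for almost every $\lambda$,
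\[
-N'=\E\big[\ell_{y(\lambda)}(Y_\lambda)+g_{y(\lambda)}(Y_\lambda);T>\lambda\big]\le B_H(\lambda,N,y(\lambda)).
\]
The right side equals $-m_H'+r'(y(\lambda))(N-m_H)$. Gronwall's inequality gives $N\le m_H$.

\begin{claim}\label{cl:greedy}
For each $H$ and $h=H/n$, the myopic rule applied at the stations, with the fluid $\{T>H\}$ started at conversion $1$, gives output at least $m_H(0)-\kappa h$.
\end{claim}

Label fluid by the value $v$ of $U$, so that $\{T>\lambda\}=\{U<\Fb(\lambda)\}$. For $v<\Fb(\lambda)$, let $x(\lambda,v)$ be the value of $X(T^H-\lambda)$ when $U=v$. It is positive and nonincreasing in $v$.

A \textit{state} at $\lambda$ consists of a pool $\{v<u\}$ with conversion $y\in[b,1]$, and unmixed fluid with conversions $x(\lambda,v)$ for $u<v<\Fb(\lambda)$. If $u=0$, we set $y=b$. Call the state \textit{balanced} if
\[
x(\lambda,v)\ge a(y)\ \text{ for }v<u,\qquad x(\lambda,v)\le a(y)\ \text{ for }u<v<\Fb(\lambda).
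\]
The initial state at $H$, with $u=\Fb(H)$, is balanced.

Start from a balanced state $(u,y)$ at $\lambda_{k+1}$, and let everything react for time $h$. The pool's conversion and the numbers $x$ rise, and $a$ is nonincreasing, so the first inequality persists. For $u'\in[u,\Fb(\lambda_k)]$ with $u'>0$, let
\[
y(u')=\frac1{u'}\Big(u\,\Phi_h(y)+\int_u^{u'}x(\lambda_k,v)\dd v\Big)
\]
be the conversion of the pool enlarged to $u'$. Consider the set consisting of $u$ and of those $u'$ for which $y(u')\ge b$ and $x(\lambda_k,v)\ge a(y(u'))$ for all $v<u'$. It is closed. Enlarge the pool to its largest element $u'$, with conversion $y'$.

The new state is balanced. Suppose instead that $x(\lambda_k,v_0)>a(y')$ for some $v_0>u'$. If $y'>b$, continuity puts points slightly above $u'$ in the set. If $y'=b$, then $x>b$ on $(0,v_0]$, so $v_0$ is in the set. Both contradict maximality.

Let $m^h(\lambda)$ be the integral of the conversion over $v<\Fb(\lambda)$. Mixing conserves this quantity and fresh feed adds nothing to it, so $-(m^h)'$ is the total rate. In a balanced state, $g_y(x)=0$ for pooled fluid and $r(x)=\ell_y(x)+g_y(x)$ for unmixed fluid. Hence
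\[
u\,r(y)+\int_u^{\Fb(\lambda)}r(x(\lambda,v))\dd v=B_H(\lambda,m^h,y)\ge\min_{y'}B_H(\lambda,m^h,y').
\]
Between $\lambda_{k+1}$ and $\lambda_k$, the total rate and this minimum each change by at most $\kappa(h+\Fb(\lambda_k)-\Fb(\lambda_{k+1}))$. These errors integrate over $[0,H]$ to at most $\kappa h$. Gronwall's inequality gives $m^h(0)\ge m_H(0)-\kappa h$.

\begin{claim}
Some pooling reactor has a steady state with conversion at least $\limsup_{H\to\infty}m_H(0)$.
\end{claim}

Choose $H_j\to\infty$ realizing the upper limit. Choose $h_j$ so small that the loss in Claim~\ref{cl:greedy} tends to zero. The pool sizes $u_j\le\Fb$ are nonincreasing in $\lambda$, and the totals $m_j\in[0,\Fb]$ are $\|r\|$-Lipschitz. Along a subsequence, $m_j\to m$ locally uniformly and $u_j\to u$ almost everywhere, with $u\le\Fb$ nonincreasing and right-continuous. The contents of the pools then converge almost everywhere to
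\[
z(\lambda)=m(\lambda)-\int_{u(\lambda)}^{\Fb(\lambda)}X(Q(v)-\lambda)\dd v.
\]
By right-continuity, $0\le z\le u$ everywhere. The total rates also converge almost everywhere, and $m(\lambda)\to0$ as $\lambda\to\infty$. Therefore
\begin{equation}\label{eq:total}
m(\lambda)=\int_\lambda^\infty\Big(u(s)\,r\Big(\frac{z(s)}{u(s)}\Big)+\int_{u(s)}^{\Fb(s)}r(X(Q(v)-s))\dd v\Big)\dd s,
\end{equation}
where the first term is zero when $u(s)=0$.

Set $C_\lambda=z(\lambda)/u(\lambda)$ on $\{U<u(\lambda)\}$ and $C_\lambda=X((T-\lambda)^+)$ elsewhere. Off the pool, \eqref{eq:ss} is the batch equation. Subtracting the contribution of that fluid from \eqref{eq:total} gives
\[
z(\lambda)=\E\Big[\int_\lambda^Tr(C_s)\dd s;\ U<u(\lambda)\Big],
\]
which is \eqref{eq:ss} on the pool. The output is $m(0)$, and the claim follows.

Together with Claim~\ref{cl:upper}, this shows that the pooling reactor is optimal and that $m_H(0)\to v^*$. If $T\le H$, then $m_{H'}(0)=m_H(0)$ for all $H'\ge H$. \qed

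\subsection{Proof of Corollary \ref{cor:tank}}

The function $y-a(y)-\tau r(y)$ is negative at $b$ and positive at $1$, so it has a root $y$. Write $a=a(y)$. Take the pooling reactor with $u(\lambda)=\Fb(\lambda+t_*)$ and conversion $y$ in the pool. A pooled molecule entered the pool at conversion $a$ and has spent an exponential time of mean $\tau$ there. So \eqref{eq:ss} reads $y=a+\tau r(y)$, which holds. The output is the stated expression.

For optimality, let $\Psi$ be the flow of $r_y$. Use the potential from Claim~\ref{cl:upper} with this constant $y$. It gives
\[
v^*\le\E[\Psi_T(0);T\le H]+e^{-H/\tau}\Psi_H(1).
\]
We have $r(y)(1-\tau r'(y))=\ell_y(a)\ge r(a)>0$, so $r'(y)<1/\tau$. Since $r_y=\ell_y$ on $[a,\infty)$, the last term vanishes as $H\to\infty$.

For $t\le t_*$, we have $\Psi_t(0)=X(t)$. Afterward $\Psi_t(0)$ solves $\dot x=\ell_y(x)$, starting from $a$. Hence $\zeta=\E[\Psi_T(0)\mid T>t_*]$ is finite and satisfies $\zeta=a+\tau\ell_y(\zeta)$. The only solution is $\zeta=y$, so the bound equals the output found above. \qed

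\subsection{Proof of Example \ref{ex:cubic}}

Here $b=(1-2\varepsilon)/3$. Put
\[
a=\varepsilon^2,\qquad y=\frac{1-2\varepsilon-\varepsilon^2}{2},\qquad\tau_\varepsilon=\frac{y-a}{r(y)}.
\]
Comparing coefficients gives $\ell_y(x)-r(x)=(x-y)^2(x-a)$. So $a(y)=a$ for small $\varepsilon$, and Corollary~\ref{cor:tank} applies. As $\varepsilon\to0$, we have $y\to1/2$, $\tau_\varepsilon\to4$ and $t_*=\int_0^{\varepsilon^2}\dd x/r(x)\to1$. The highest conversion thus tends to $\frac12e^{-1/4}$.

The segregated conversion tends to zero because $X(t)\to0$ for each fixed $t$.

Under maximum mixedness, $x=m/\Fb$ solves $-x'=r(x)-x/\tau_\varepsilon$ and stays in $[0,1]$ for all $\lambda\ge0$. It therefore cannot exceed the largest root of $x/\tau_\varepsilon=r(x)$. The limiting equation is $x(x-\frac12)^2=0$, so roots can accumulate only at $0$ and $1/2$. But
\[
\frac{x}{\tau_\varepsilon}-r(x)=(x-y)^2(x-a)+\frac a{\tau_\varepsilon}-r(a)\frac{y-x}{y-a},
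\]
and $r(a)/a\to1$. For small $\varepsilon$, this is positive on a fixed neighborhood of $1/2$. So all roots tend to zero. \qed

\subsection{Proof of Proposition \ref{prop:clock}}

Let $\theta_\lambda=\E[T\mid\G_\lambda]$, with quadratic variation $[\theta]$ started from zero. Put
\[
\alpha_\lambda=\theta_\lambda-\lambda\wedge T=(\theta_\lambda-\lambda)^+,\qquad\theta^*=\sup_\lambda|\theta_\lambda-\tau|,\qquad\mu_3=\E|T-\tau|^3.
\]
The curve $c$ is three times continuously differentiable. By It\^o's formula, $c(\alpha_\lambda)+\int_0^{\lambda\wedge T}r(c(\alpha_s))\dd s-\Gamma_\lambda$ is a martingale, where
\[
\Gamma_\lambda=\frac12\int_0^\lambda c''(\alpha_{s-})\dd[\theta]^{\mathrm c}_s+\sum_{0<s\le\lambda}\big(c(\alpha_s)-c(\alpha_{s-})-c'(\alpha_{s-})\Delta\theta_s\big).
\]
The difference $E_\lambda=C_\lambda-c(\alpha_\lambda)$ vanishes from $T$ on, so
\begin{equation}\label{eq:E}
E_\lambda=\E\Big[\int_{\lambda\wedge T}^T\big(r(C_s)-r(c(\alpha_s))\big)\dd s+\Gamma_H-\Gamma_\lambda\;\Big|\;\G_\lambda\Big].
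\end{equation}

\begin{claim}\label{cl:small}
For every $\lambda$, $\E\big[|E_\lambda|^2+|E_\lambda||\theta_\lambda-\tau|\big]\le\kappa\mu_3$.
\end{claim}

Let $Z_\lambda=\E[(T-\tau)^2\mid\G_\lambda]$. We have $|\dd\Gamma|\le\kappa\dd[\theta]$ and $\E[[\theta]_H-[\theta]_\lambda\mid\G_\lambda]\le Z_\lambda$. Gronwall's inequality, applied to $s\mapsto\E[|E_s|\mid\G_\lambda]$ on $[\lambda,H]$, gives $|E_\lambda|\le\kappa Z_\lambda$. Also $|\theta_\lambda-\tau|\le Z_\lambda^{1/2}$ and $Z_\lambda\le H^2$. Both terms are thus at most $\kappa Z_\lambda^{3/2}$, whose mean is at most $\kappa\mu_3$ by Jensen's inequality.

\begin{claim}\label{cl:lin}
$\E[E_0]=\frac12\int_{(0,H]}\gamma((\tau-\lambda)^+)\dd\Sigma(\lambda)+O(\mu_3)$.
\end{claim}

Write $\bar c_\lambda=c((\tau-\lambda)^+)$. Let the matrix $P$ solve $P'=P\,Dr(\bar c)$ with $P(0)=I$. For $\lambda\le\tau$, we have $P(\lambda)=D\Phi_\lambda(c(\tau-\lambda))$. Integrating $PE$ by parts and using \eqref{eq:E} gives
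\[
\E[E_0]=\E\int_0^HP\dd\Gamma+\E\int_0^TP\big(r(C)-r(c(\alpha))-Dr(\bar c)E\big)\dd\lambda.
\]
Since $|\alpha_\lambda-(\tau-\lambda)^+|\le|\theta_\lambda-\tau|$, the last integrand is at most $\kappa(|E|^2+|E||\theta-\tau|)$. By Claim~\ref{cl:small}, it contributes $O(\mu_3)$.

Taylor's theorem gives $\dd\Gamma=\frac12c''((\tau-\lambda)^+)\dd[\theta]+O(\theta^*)\dd[\theta]$. Next,
\[
P(\lambda)\,c''((\tau-\lambda)^+)=\gamma((\tau-\lambda)^+)+O((\lambda-\tau)^+).
\]
The measure $\dd[\theta]$ is carried by $\lambda\le T$, where $(\lambda-\tau)^+\le\theta^*$. The H\"older, Doob and Burkholder--Davis--Gundy inequalities give $\E[\theta^*[\theta]_H]\le\kappa\mu_3$. Since $\E[[\theta]_\lambda]=\Sigma(\lambda)-\Sigma(0)$, the claim follows.

Finally, $\E[c(\theta_0)]=c(\tau)+\frac12c''(\tau)\Sigma(0)+O(\mu_3)$ and $c''(\tau)=\gamma(\tau)$. Adding this to Claim~\ref{cl:lin} proves the proposition. \qed

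\subsection{Proof of Theorem \ref{thm:narrow}}

The measure $\dd\Sigma/\sigma_j^2$ is a probability measure. By Proposition~\ref{prop:clock}, every rescaled output is within $o(1)$ of $\operatorname{conv}\gamma([0,\tau])$, uniformly over reactors.

For the converse, fix $\lambda_0\in[0,\tau)$. Let $\mathcal H$ be the $\sigma$-field that reveals $T_j$ on $\{T_j\le\lambda_0\}$ and nothing more. By Cauchy--Schwarz,
\begin{equation}\label{eq:early}
\operatorname{Var}(\E[T_j\mid\mathcal H])\le\frac{\E[(T_j-\tau)^2;T_j\le\lambda_0]}{\Pp(T_j>\lambda_0)}\le\frac{\E|T_j-\tau|^3}{(\tau-\lambda_0)\Pp(T_j>\lambda_0)}=o(\sigma_j^2).
\end{equation}
The last step uses $\sigma_j\to0$, which follows from $\sigma_j^3\le\E|T_j-\tau|^3$.

Take $\G_\lambda=\mathcal H$ for $\lambda<\lambda_0$, and reveal $T_j$ at $\lambda_0$. This reactor mixes once, at $\lambda_0$, so it has a steady state. By \eqref{eq:early}, its normalized clock converges to a unit mass at $\lambda_0$, and its rescaled output tends to $\gamma(\tau-\lambda_0)$. Convexity of $\A_j$ and continuity of $\gamma$ now give the Hausdorff convergence.

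The case $\lambda_0=0$ is segregated flow. Under maximum mixedness, \eqref{eq:early} bounds $\Sigma(\lambda_0)$ for every $\lambda_0<\tau$, so the rescaled output tends to $\gamma(0)$. \qed

\subsection{Proof of Corollary \ref{cor:converse}}

Let $T\le H$ and let $r$ be convex. Then $\Phi_\lambda$ is convex, by the Euler argument in Claim~\ref{cl:upper}. Setting $V(\lambda,x)=\Phi_\lambda(x)$ for $\lambda\le H$ and $V=1$ afterward gives a potential. So segregated flow is an upper bound. For any steady state, Jensen's inequality shows that $m(\lambda)=\E[C_\lambda;T>\lambda]$ satisfies $-m'\ge\Fb\,r(m/\Fb)$, with $m(H)=0$. Comparison with \eqref{eq:zw}, whose right side is Lipschitz in $m$, shows that maximum mixedness is a lower bound. For concave $r$, reverse Jensen's inequality and use $-\Phi_\lambda$ with $w=-1$.

Conversely, suppose the classical bounds always hold. Apply Theorem~\ref{thm:narrow} with $T=\tau\pm\sigma$ equally likely and $\sigma\to0$. We have $\gamma(s)=r(X(\tau))\,r'(X(s))$, and $X(\tau)$ ranges over $(0,1)$. So for every $x\in(0,1)$, all values of $r'$ on $[0,x]$ lie between $r'(0)$ and $r'(x)$.

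Suppose $r'(x_1)>r'(0)$ for some $x_1\in(0,1)$. Then $r'(x)>r'(0)$ for all $x\in[x_1,1)$, and consequently $r'\ge r'(0)$ everywhere. Hence $r'(x')\le r'(x)$ whenever $x'\le x$, so $r$ is convex. If $r'(x_1)<r'(0)$ for some $x_1$, the same argument shows that $r$ is concave. Otherwise $r$ is affine. \qed

\end{document}
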